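\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Qbar}{\overline{\Q}}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\subjclass[2010]{11R32, 37P15}

\begin{document}

\title[A Short Proof of Specter's Theorem]{Surjective Arboreal Galois Representations in Every Degree: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an algebraic extension of $\Q$ in which only finitely many primes ramify. Specter proved that in every degree $n\geq 2$, infinitely many polynomials $X^a(X-A)^{n-a}+A$ with $A\in\Q$ have a surjective arboreal Galois representation over $E$. This settled Odoni's conjecture for number fields. We give a short proof of his theorem, in which $a$ is $1$ or $2$, the denominator of $A$ depends only on $n$, and the numerator is any prime in an explicit arithmetic progression.
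\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A Galois automorphism which fixes the coefficients of a polynomial $f$ commutes with $f$, and this limits how it can permute the roots of the iterates of $f$. The subject of this note is a family of polynomials for which there is no other limitation.

Our notation follows \cite{Specter}. Let $F$ be a field of characteristic $0$ with absolute Galois group $G_F$, let $f\in F[X]$ have degree $n\geq2$, and write $f^{\circ k}$ for its $k$-th iterate, with $f^{\circ 0}=X$. The \emph{pre-image tree} $T_f$ has the roots of $f^{\circ k}$ in $\overline F$ as its vertices of \emph{level} $k$, and the \emph{children} of a vertex $\alpha$ are the roots of $f(X)-\alpha$. If all iterates are separable, then $T_f$ is \emph{$n$-branching}: each vertex has exactly $n$ children. The group $\Aut(T_f)$ of automorphisms of this rooted tree is profinite, and the action of $G_F$ defines a continuous homomorphism
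$$\rho_f:G_F\longrightarrow \Aut(T_f),$$
the \emph{arboreal Galois representation} of $f$.

Odoni came to these representations through the prime divisors of recursively defined sequences \cite{OdoniPrime}. He proved that $\rho_f$ is surjective for the generic monic polynomial of degree $n$, and he predicted that the same is true for some specialization.

\begin{conj}[{\cite[Conjecture 7.5]{OdoniGalois}}]\label{odoni}
Over a Hilbertian field of characteristic $0$, every degree $n\geq2$ admits a monic polynomial whose iterates are irreducible and whose arboreal Galois representation is surjective.
\end{conj}

Dittmann and Kadets \cite{DK} have shown that the conjecture fails for some Hilbertian fields. It holds for number fields by the following theorem of Specter, which we reprove here.\footnote{The statement in \cite{Specter} speaks of every positive integer $n$. For $n=1$ there is no positive integer $a<n$, and Odoni's question is trivial.}

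\begin{theorem}[{\cite[Theorem 1.2]{Specter}}]\label{main}
Let $E/\Q$ be an algebraic extension unramified outside finitely many primes, and let $n\geq 2$. There are an integer $0<a<n$ and infinitely many $A\in\Q$ for which every iterate of
$$f_{a,A}(X):=X^a(X-A)^{n-a}+A$$
is irreducible over $E$ and $\rho_{f_{a,A}}:G_E\to\Aut(T_{f_{a,A}})$ is surjective.
\end{theorem}

Specter's family grew out of Odoni's example $X^2-X+1$ \cite{OdoniPrime} and the trinomials with which Looper \cite{Looper} treated prime degrees over $\Q$. Independently of Specter, Kadets \cite{Kadets} proved the conjecture over $\Q$ in even degrees $n\geq20$, and Benedetto and Juul \cite{BJ} proved it over a number field unless $n$ is odd and both $n$ and $n-2$ are squares in that field. Stoll \cite{Stoll} has recently simplified the theory of the quadratic family $X^2+c$. We know of no proof of Theorem~\ref{main} in full other than the original one.

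We keep the outline of \cite{Specter}, which builds on \cite{Looper}. An Eisenstein prime gives transitivity, primes dividing the critical orbit give transpositions, and the denominator of $A$ supplies what else is needed to generate symmetric groups. The proof becomes short because of two changes.

The main change concerns the denominator of $A$. Specter puts a prime $p>n$ there and follows tame ramification up an infinite subtree. When $a=1$ such a prime is unramified at the first level \cite[Lemma 3.3]{Specter}. The degrees $3\leq n\leq6$ and $n\equiv7\pmod 8$ therefore need a second argument, which uses a monodromy computation, Hilbert irreducibility, Minkowski's theorem, Krasner's lemma and weak approximation. We instead put the primes dividing $n-a$ in the denominator. They ramify wildly, already at the first level. We also follow a branch of the tree that is $\Q_p$-rational, so that one computation over $\Q_p$ covers every level. No degree is exceptional, and the second argument is not needed.

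The other change concerns the critical orbit. Specter finds the required prime divisors by computing the denominators of the orbit exactly, which accounts for most of his eight hypotheses on $A$. We use the Legendre symbol at the Eisenstein prime, and need to know only a sign or the parity of a $2$-adic valuation.

Several further ingredients have precedents. Benedetto and Juul also choose the exponent $n-1$ or $n-2$ by parity, and they detect non-squares at an auxiliary prime where all units are squares \cite[\S\S4--5]{BJ}. The equivalence relation in Lemma~\ref{criterion} is classical and appears in \cite[\S2]{BJ}. Deducing primitivity or double transitivity from local factorizations is a standard method for trinomials \cite{MS,CMS}, and Looper applied it to iterates in the conditional part of \cite{Looper}, using a prime factor of $n-1$. Kadets \cite{Kadets} uses wild ramification at a prime $p>n/2$ to obtain $p$-cycles. We rely on no result from these papers. Beyond basic facts about local fields, we use only quadratic reciprocity and Dirichlet's theorem on primes in progressions, and the latter can be avoided (Remark~\ref{jacobi}).

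Section~\ref{sec 2} contains a group-theoretic criterion for surjectivity. In Section~\ref{sec 3} we write down the polynomials and prove the arithmetic facts that the criterion asks for. Section~\ref{sec 4} puts them together.

\section{Propagating a Transposition}\label{sec 2}

For the rest of the note, fix $n\geq2$ and write
$$n=a+b,\qquad a\in\{1,2\},\qquad b\text{ odd}.$$
Thus $a=1$ when $n$ is even and $a=2$ when $n$ is odd. We write $v_p$ for the $p$-adic valuation, extended to $\Qbar_p$ with $v_p(p)=1$.

\begin{lemma}\label{criterion}
Let $T$ be an $n$-branching rooted tree, and let $H\trianglelefteq G\leqslant\Aut(T)$ with $H$ closed in $\Aut(T)$. Suppose that for every $k\geq1$:
\begin{enumerate}
\item\label{H1} $G$ is transitive on level $k$;
\item\label{H2} for each prime $p\mid b$, there are a vertex $\alpha$ of level $k-1$ and a subgroup $D\leqslant G$ such that $D$ fixes $a$ of the children of $\alpha$, and permutes the other $b$ in orbits whose sizes are divisible by $p^{v_p(b)}$;
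\item\label{H3} some element of $H$ acts on level $k$ as a transposition.
\end{enumerate}
Then $H=\Aut(T)$.
\end{lemma}

\begin{proof}
Fix $k\geq 1$. For vertices $x,y$ of level $k$, write $x\sim y$ if $x=y$ or some element of $H$ acts on level $k$ as $(x\ y)$. This is an equivalence relation, since $(x\ z)=(x\ y)(y\ z)(x\ y)$ for distinct $x,y,z$. It is $G$-invariant because $H$ is normal in $G$. By \eqref{H1} all classes have the same size $d$, and by \eqref{H3} we have $d\geq2$. Equivalent vertices have the same parent: otherwise an automorphism taking $x$ to $y$ would move the siblings of $x$ as well. Hence $n=dm$ for an integer $m$. We claim that $m=1$.

Let $p\mid b$ be prime, put $P=p^{v_p(b)}$, and take $\alpha$ and $D$ as in \eqref{H2}. The class of a fixed child of $\alpha$ is $D$-stable. It therefore consists of $1$ or $a$ fixed children, together with some orbits of size divisible by $P$. So $d\equiv1$ or $d\equiv a\pmod P$. In the second case $am\equiv dm=n\equiv a\pmod P$, and $m\equiv1\pmod P$ because $P$ is odd. Either way $P$ divides $(d-1)(m-1)$. As this holds for each $p\mid b$, we obtain
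$$b\mid(d-1)(m-1).$$
If $m\geq2$, then $0<(d-1)(m-1)=n-d-m+1\leq n-3<b$, which is absurd. This proves the claim.

It follows that $H$ induces on level $k$ every permutation that preserves each set of siblings. Writing $T_k$ for the subtree formed by levels $0,\dots,k$, this says that the image of $H$ in $\Aut(T_k)$ contains the kernel of $\Aut(T_k)\to\Aut(T_{k-1})$. By induction $H$ surjects onto every $\Aut(T_k)$. Since $H$ is closed, it equals $\Aut(T)$.
\end{proof}

\section{Explicit Surjective Representations}\label{sec 3}

We will prove Theorem~\ref{main} in the following explicit form.

\begin{theorem}\label{explicit}
Let $R$ be the product of the distinct primes dividing $2b$, and let $M$ be an odd positive integer divisible by every odd prime factor of $nb$. Let $q$ be a prime such that
\begin{equation}\label{progression}
q\equiv\begin{cases}1+4M \pmod{8M}&\text{if $n$ is even,}\\ -1\pmod{8M}&\text{if $n$ is odd,}\end{cases}
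\end{equation}
and put
$$A:=q/R,\qquad f(X):=X^a(X-A)^b+A.$$
If $E/\Q$ is an algebraic extension unramified at all primes not dividing $2M$, then every iterate of $f$ is irreducible over $E$, and $\rho_f(G_E)=\Aut(T_f)$.
\end{theorem}

For example, over $\Q$ the theorem applies to $X(X-\frac{13}{6})^3+\frac{13}{6}$ and to $X^2(X-\frac{167}{14})^7+\frac{167}{14}$.

Keep the notation of Theorem~\ref{explicit}, and note that $q\nmid 2M$. For each prime $p$ we choose an embedding $\Qbar\hookrightarrow\Qbar_p$, which makes $G_{\Q_p}$ and its inertia group $I_p$ into subgroups of $G_\Q$. Since $f(0)=f(A)=A$, we have
\begin{equation}\label{orbit}
f^{\circ k}(0)=f^{\circ k}(A)=A\qquad(k\geq1).
\end{equation}
We take the hypotheses of Lemma~\ref{criterion} in order. The first comes from the numerator of $A$.

\begin{lemma}\label{eisenstein}
Every iterate of $f$ is irreducible over $\Q$.
\end{lemma}

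\begin{proof}
We have $v_q(A)=1$ and $f\equiv X^n\pmod q$. So for $k\geq1$ the polynomial $f^{\circ k}$ is congruent to $X^{n^k}$ modulo $q$, and by \eqref{orbit} it is Eisenstein at $q$.
\end{proof}

The second comes from the denominator of $A$.

\begin{lemma}\label{wild}
Let $p$ be a prime dividing $b$, let $P=p^{v_p(b)}$, and let $\alpha\in p\Z_p$. Then $f(X)-\alpha$ has $a$ distinct roots in $p\Z_p$, and each of its other roots has degree divisible by $P$ over $\Q_p$.
\end{lemma}

\begin{proof}
The prime $p$ is odd, $t:=1/A$ is a uniformizer of $\Z_p$, and $e:=(b-1)/a$ is a positive integer. In $\Z_p[U]$ we have
$$-t\bigl(f(t^eU)-\alpha\bigr)=U^a(1-t^{e+1}U)^b-1+t\alpha\equiv U^a-1\pmod p.$$
As $U^a-1$ has $a$ simple roots in $\F_p$, Hensel's lemma gives $a$ distinct roots of $f(X)-\alpha$ in $p\Z_p$.

To find the others, consider
$$t^a\bigl(f(A+Y)-\alpha\bigr)=Y^b(1+tY)^a+t^{a-1}(1-t\alpha)\in\Z_p[Y].$$
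Its reduction modulo $p$ has degree $b$, so it has $b$ roots $y$ with $v_p(y)\geq0$, counted with multiplicity. The numbers $A+y$ have valuation $-1$, and hence are the remaining roots of $f(X)-\alpha$. It suffices to show that $P$ divides the ramification index of each $\Q_p(y)$.

If $a=2$, the equation for $y$ gives $v_p(y)=1/b$, and we are done. If $a=1$, it reads
$$y^b+1=t(\alpha-y^n).$$
Thus $y$ is a unit, and $v_p(y^b+1)=1$. Put $z=y^{b/P}+1$. Since $P$ is an odd prime power,
$$y^b+1=(z-1)^P+1=z^P+pz\,g(z)\qquad\text{for some }g\in\Z[X].$$
Reducing modulo $p$ shows that $v_p(z)>0$. The last term then has valuation greater than $1$, and so $v_p(z)=1/P$.
\end{proof}

The third hypothesis comes from the critical point $\gamma:=aA/n$, which appears in
\begin{equation}\label{derivative}
f'(X)=nX^{a-1}(X-A)^{b-1}(X-\gamma).
\end{equation}
We first find a suitable prime for each level, and then determine how its inertia group acts.

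\begin{lemma}\label{new prime}
For every $k\geq1$ there is a prime $p\nmid 2Mq$ such that $v_p(f^{\circ k}(\gamma))$ is positive and odd.
\end{lemma}

\begin{proof}
As in \cite{Specter}, put $c_j=f^{\circ j}(\gamma)/A$, so that
\begin{equation}\label{recursion}
c_0=a/n,\qquad c_{j+1}=1-A^{n-1}c_j^{\,a}(1-c_j)^b.
\end{equation}
All the $c_j$ lie in $\Z[\frac1{2M}]$, and $c_k\equiv1\pmod q$. We may therefore write $c_k=uw$, where $u$ is a unit of $\Z[\frac1{2M}]$ and $w$ is a positive integer prime to $2Mq$. It suffices to show that $w$ is not a square. Let $\chi$ be the Legendre symbol modulo $q$. Since $\chi(u)\chi(w)=\chi(c_k)=1$, it is enough to prove that $\chi(u)=-1$.

By \eqref{progression} we have $(-1)^{(q-1)/2}q\equiv1\pmod M$. Quadratic reciprocity then gives $\chi(\ell)=1$ for all primes $\ell\mid M$, so $\chi(u)$ depends only on the sign of $c_k$ and on $v_2(c_k)$.

Suppose $n$ is even. Then $q\equiv5\pmod8$, so $\chi(-1)=1$ and $\chi(2)=-1$, and we need $v_2(c_k)$ to be odd. We have $v_2(A)=-1$ and $v_2(c_0)<0$. Whenever $v_2(c_j)<0$, the recursion gives $v_2(c_{j+1})=n\,v_2(c_j)-(n-1)$, which is negative and odd, as required.

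Suppose $n$ is odd. Then $q\equiv7\pmod8$, so $\chi(-1)=-1$ and $\chi(2)=1$, and we need $c_k<0$. Since $n$ is prime to $2b$, we have $M\geq3R/2$, and hence $A\geq(8M-1)/R>9$. Using $1-2/n\geq1/3$, we get
$$1-c_1=A^{n-1}(2/n)^2(1-2/n)^{n-2}\geq 4\cdot3^n/n^2\geq2.$$
So $c_1\leq-1$. As $a=2$, the recursion shows that $c_j\leq-1$ implies $c_{j+1}\leq-1$.
\end{proof}

The last lemma is \cite[Lemma 3.6]{Specter} for our parameters; we give a brief proof.

\begin{lemma}\label{transposition}
If $k$ and $p$ are as in Lemma~\ref{new prime}, then some element of $I_p$ acts on the roots of $f^{\circ k}$ as a transposition.
\end{lemma}

\begin{proof}
Both $A$ and $n$ are units in $\Z_p$. The polynomial $h:=f^{\circ k}\in\Z_p[X]$ is monic, and
$$h'(X)=\prod_{j=0}^{k-1}f'\bigl(f^{\circ j}(X)\bigr).$$
We first work modulo $p$. Let $x\in\overline{\F}_p$ be a root of $h$, and let $0\leq j<k$. Then $f^{\circ j}(x)\notin\{0,A\}$, since otherwise $h(x)=A\neq0$ by \eqref{orbit}. If $j>0$, then also $f^{\circ j}(x)\neq\gamma$, since otherwise $0=h(\gamma)=f^{\circ j}(h(x))=A$. By \eqref{derivative}, the only factor of $h'$ that can vanish at $x$ is the single factor $X-\gamma$ coming from $j=0$. Hence $\gamma$ is a root of $h$ modulo $p$ of multiplicity exactly two, and the other roots are simple.

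Consequently exactly two roots $r,r'\in\Qbar_p$ of $h$ reduce to $\gamma$, and $I_p$ fixes all the others. In the identity
$$0=\frac{h'(\gamma)}{h(\gamma)}=\sum_{h(s)=0}\frac1{\gamma-s},$$
the terms of negative valuation are exactly those with $s=r$ and $s=r'$, so these two have the same valuation. Since $h(\gamma)=\prod_s(\gamma-s)$, it follows that $v_p(\gamma-r)=\frac12v_p(h(\gamma))\notin\Z$. Thus $\Q_p(r)/\Q_p$ is ramified, and some element of $I_p$ exchanges $r$ and $r'$.
\end{proof}

\section{Completing the Proof}\label{sec 4}

\begin{proof}[Proof of Theorem~\ref{explicit}]
Enlarging $E$ only strengthens the conclusion, so we may take $E$ to be the maximal extension of $\Q$ in $\Qbar$ that is unramified at all primes $p\nmid2M$. Then $G_E$ is a compact normal subgroup of $G_\Q$, and it contains $I_p$ for all such $p$. We apply Lemma~\ref{criterion} with $G=\rho_f(G_\Q)$ and $H=\rho_f(G_E)$.

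By Lemma~\ref{eisenstein}, the tree $T_f$ is $n$-branching and \eqref{H1} holds. Let $p\mid b$ be prime. Starting from $\alpha=0$ and applying Lemma~\ref{wild} repeatedly, we find a vertex $\alpha\in p\Z_p$ on every level. The size of the $G_{\Q_p}$-orbit of a root is its degree over $\Q_p$, so the same lemma gives \eqref{H2} with $D=\rho_f(G_{\Q_p})$. Lemmas~\ref{new prime} and~\ref{transposition} give \eqref{H3}.

Hence $\rho_f(G_E)=\Aut(T_f)$. In particular $G_E$ is transitive on the $n^k$ roots of $f^{\circ k}$, which is therefore irreducible over $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M$ be the product of the odd primes that divide $nb$ or ramify in $E$. The residue class \eqref{progression} is prime to $8M$, so by Dirichlet's theorem it contains infinitely many primes $q$. Theorem~\ref{explicit} applies to $A=q/R$ for each of them.
\end{proof}

\begin{remark}\label{jacobi}
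Taking $q$ to be prime is only a convenience. Let $q$ be any positive integer satisfying \eqref{progression} such that $v_\ell(q)=1$ for some prime $\ell$. Then Lemma~\ref{eisenstein} holds by Eisenstein's criterion at $\ell$, Lemma~\ref{new prime} holds with $\chi$ the Jacobi symbol, and nothing else changes. The Chinese remainder theorem provides infinitely many such $q$.
\end{remark}

\end{document}
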